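\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title{\Large\bf Non-classical symmetries and single-valued solutions of the Cahn--Hilliard equations: the complete list}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all solutions of $u_t+(ku_{xx}-f(u))_{xx}=0$, with $f$ any nonlinear polynomial, that are single-valued in $x$ and meromorphic outside an analytic curve. No symmetry, truncation or growth condition is imposed. For quadratic and cubic $f$, finite branching is also allowed. Such a solution is either stationary or belongs to one of four explicit families. We deduce the complete list of non-classical symmetries whose invariant solutions are of Painlev\'e type. We also solve the determining equation for $\tau=0$ among all infinitesimals rational in $u$. For the cubic equation, the conjectured correspondence with the singular manifold method fails in both directions.
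\end{abstract}

\noindent{\bf PACS numbers 02.30.Jr, 02.30.Ik, 02.20.Sv}

\section{Introduction}

The singular manifold method (SMM) \cite{WTC,Weiss} builds solutions of a partial differential equation (PDE) from truncated Laurent series. Est\'evez and Gordoa \cite{EG95} used it to compute non-classical symmetries \cite{BC}. They conjectured that {\it the symmetries it selects are those leading to an ordinary differential equation (ODE) with the Painlev\'e property (PP)}.

Tanriver and Choudhury \cite{TC} proposed as counterexamples two Cahn--Hilliard equations, labelled $m=1$ and $m=2$, whose Painlev\'e analysis goes back to \cite{Ch}. In their answer \cite{EG98}, Est\'evez and Gordoa took into account symmetries with $\tau=0$ and characteristic manifolds. They obtained two symmetries for each equation and concluded that the conjecture holds for both. Gandarias and Bruz\'on \cite{GB99,GB00} then found further Cahn--Hilliard reductions with the PP that had not been derived by the SMM. The determining equations were revisited in \cite{WC}.

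As far as we know, no complete list has been obtained. The difficulty is that solving the determining equation for $\tau=0$ is equivalent to solving the PDE itself \cite{ZL,KP}. For certain ODE reductions of other non-integrable equations, all meromorphic solutions can be found by Eremenko's method \cite{Er,CNW}. That method needs the number of Laurent series to be finite, whereas here the series contain arbitrary functions of $t$.

We shall prove an exhaustive result for the PDE itself, for every polynomial nonlinearity (Theorem 1). The key observation is that both $u_t$ and $uu_t$ are regular at the poles of $u$, and that an identity between them bounds their growth. Theorems 2--4 give the corresponding classifications of symmetries. We claim no novelty for the individual explicit solutions, and the discovery that the list in \cite{EG98} is incomplete belongs to \cite{GB99,GB00}. What is new is the proof that nothing else exists.

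\section{Cahn--Hilliard equation for arbitrary $m$ and one spatial variable}

All variables are complex. We consider
\begin{equation}\label{CH}
u_t+\mu_{xx}=0,\qquad \mu=ku_{xx}-f(u),\qquad k\neq0,
\end{equation}
where $f$ is a polynomial of degree $m+1\ge2$. By an affine change of $u$, and dropping an additive constant in $f$, we may assume that $f=u^{m+1}/(m+1)+O(u^{m-1})$ and $f(0)=0$. Thus
\[
f=\tfrac12u^2\quad(m=1),\qquad\qquad f=\tfrac13u^3+\beta u\quad(m=2).
\]
The equations of \cite{EG98} are $m=1$, and $m=2$ with $\beta=0$. The usual double-well equation has $m=2$ and $\beta\ne0$.

Let $D$ be a disc in the $t$-plane, however small. Let $S$ be a closed analytic subset of $\C\times D$ of dimension at most one, and put $\Omega=(\C\times D)\setminus S$. We call a solution {\it admissible} if, for some $D$ and $S$, it is meromorphic on a connected unramified covering of $\Omega$ with finitely many sheets. When $m\ge3$ we require a single sheet. Nothing is assumed near $S$ or at infinity, so essential singularities and accumulation of poles are allowed.

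\begin{theorem}
The admissible solutions of \eqref{CH} are the following, where $a,b,c,x_0,t_0$ are constants. For $m=1$:
\begin{align}
&u_t=0,\qquad ku_{xx}=\tfrac12u^2+ax+b,\label{F1}\\
&u=ax+a^2t+b,\label{F2}\\
&u=-\frac{(x-x_0)^2}{6(t-t_0)}+\frac{c}{(t-t_0)^{1/3}},\label{F3}\\
&u=-\frac{(x-x_0)^2}{6(t-t_0)}+\frac{12k}{(x-x_0)^2}.\label{F4}
\end{align}
For $m=2$:
\begin{align}
&u_t=0,\qquad ku_{xx}=\tfrac13u^3+\beta u+b,\label{F5}\\
&u=\frac{x-x_0}{2\sqrt{t_0-t}}.\label{F6}
\end{align}
For $m\ge3$: the constants.
\end{theorem}

In particular, for $m=2$ every solution meromorphic on $\C^2$ is stationary. The single sheet is needed when $m\geq3$, since for $f=u^{m+1}/(m+1)$ a suitable multiple of $x^{-2/m}$ is a solution.

All the listed solutions are admissible. Indeed, for $a\ne0$ equation \eqref{F1} is the first Painlev\'e equation up to an affine change of variables, and all its solutions are meromorphic in $\C$ \cite{GLS}. The other stationary solutions are elliptic functions or their degenerations. The rest of this section proves that the list is complete.

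\subsection{Non-characteristic manifolds}

Put $\phi=x-\psi(t)$, with $\psi$ holomorphic. The Laurent computation in the next lemma is the usual Painlev\'e test (compare \cite{Ch,TC}). We need it for Puiseux series as well.

\begin{lemma}
Let a solution be a convergent series $u=\sum_\lambda u_\lambda(t)\phi^\lambda$ with holomorphic coefficients. Suppose the exponents are bounded below and lie in $\frac1N\mathbb Z$, with $N=1$ if $m\ge3$. Then only integer exponents occur. If a negative exponent occurs, then $m\le2$, $\psi'=0$, and
\begin{equation}\label{Laur}
u=\frac{12k}{\phi^2}+O(\phi^2)\quad(m=1),\qquad
u=\frac{\kappa}{\phi}-\frac{\beta}{\kappa}\phi+O(\phi^2)\quad(m=2),
\end{equation}
where $\kappa^2=6k$. For $m=2$, moreover, $\mu_x=0$ on $\phi=0$.
\end{lemma}

\begin{proof}
Suppose the leading exponent is $-n<0$. Then $u_{xxxx}$ and $f(u)_{xx}$ have exact orders $-n-4$ and $-(m+1)n-2$, while $u_t=O(\phi^{-n-1})$. Hence
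\[
mn=2,\qquad u_{-n}^m=k(n+1)(n+2).
\]
By the assumption on $N$, this forces $m\le2$, and $n$ is an integer.

Let $\lambda$ be the least non-integer exponent that occurs, if there is one. The coefficient of $\phi^{\lambda-4}$ in \eqref{CH} is
\[
k(\lambda-2)(\lambda-3)(\lambda-n-2)(\lambda+n+1)u_\lambda
\]
when $u$ is unbounded, and $k\lambda(\lambda-1)(\lambda-2)(\lambda-3)u_\lambda$ when $u$ is bounded. Neither vanishes, so there is no such $\lambda$.

Consider a pole for $m=1$. Since $u_t=O(\phi^{-3})$, we have $\mu=O(\phi^{-1})$. Writing $u=12k\phi^{-2}+w$ gives $\mu=k(w_{xx}-12\phi^{-2}w)-w^2/2$. It follows that $u_{-1}=u_0=0$ and
\[
\mu=-12ku_1\phi^{-1}-10ku_2-6ku_3\phi-\tfrac12u_1^2\phi^2+O(\phi^3).
\]
Therefore
\[
0=u_t+\mu_{xx}=24k(\psi'-u_1)\phi^{-3}-u_1(\psi'+u_1)+O(\phi),
\]
and $\psi'=u_1=0$.

Consider a pole for $m=2$. Since $u_t=O(\phi^{-2})$, the series for $\mu$ has no negative powers. Then neither has $u_t=-\mu_{xx}$, so $\psi'=0$. The absence of negative powers in $\mu$ also gives $u_{-1}=\kappa$, $u_0=0$ and $u_1=-\beta/\kappa$. The coefficient of $\phi$ in $\mu$ is then $(6k-\kappa^2)u_3-\kappa u_1^2-\beta u_1=0$.
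\end{proof}

We now introduce
\[
v=u_t,\qquad p=uv,\qquad \nu=\mu_t=kv_{xx}-f'(u)v .
\]
At a pole \eqref{Laur} we have $v=O(\phi^2)$, while $u$ and $f'(u)$ are $O(\phi^{-2})$. So {\it $v$, $p$ and $\nu$ are holomorphic there}. They satisfy
\begin{equation}\label{key}
\nu_{xx}=-v_t,\qquad |p|\le C\big(|v|+|v_{xx}|+|\nu|\big),\qquad v^3=vp_t-pv_t .
\end{equation}
The inequality follows from $|u|\le C(1+|f'(u)|)$. The first two relations bound $p$ linearly in terms of $v$, and the third then bounds $v^3$ quadratically. This gives the following lemma, proved in the appendix.

\begin{lemma}
Let $B$ be $\{0<|\phi|<r\}$ or $\{|\phi|>r\}$, and let $u$ be a meromorphic solution on a finite covering of $B\times D$, with coordinates $(\phi,t)$.

{\rm(a)} If $v,p,\nu$ are holomorphic there, then $v$ and $p$ are $O(|\phi|^{-7})$ as $\phi\to0$ in the first case, and $O(|\phi|^{7})$ as $\phi\to\infty$ in the second. The bounds are locally uniform in $t$.

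{\rm(b)} If $u$ is holomorphic there and $u_t=0$, then $u$ satisfies the same bounds.
\end{lemma}

\subsection{Characteristic manifolds}

Let $u$ be admissible. By the identity theorem, we may shrink $D$ and pass to a component of the covering. Choose $x_*$ and $D$ so that $\{x_*\}\times D$ misses $S$ and all branches of $u$ are holomorphic near it.

A component of $S$ contained in a line $t=\mathrm{const}$ would be the whole line. A component of the polar set lying over such a line would cover the connected set formed by the line minus $S$. Either would reach $x=x_*$, so neither exists. Consequently, apart from isolated points, $S$ and the polar set are locally graphs $x=\psi(t)$.

\subsection{Time-dependent solutions}

Assume $v\not\equiv0$. By Lemma 1, the meromorphic functions $v,p,\nu$ are holomorphic at the generic points of the polar set of $u$. They are therefore holomorphic on the whole covering of $\Omega$.

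\paragraph{Removal of $S$.} Near a point where $S$ is a graph $\phi=0$, each component of the covering has coordinates $(\phi^{1/N},t)$ for some $N$. By Lemma 2(a), $v$ and $p$ are meromorphic in these coordinates. So is $u=p/v$, and for generic $t$ it has an expansion as in Lemma 1. Hence every branch of $u$ is unchanged by a small loop around $S$, and $v,p,\nu$ extend holomorphically across $S$ at this point.

The conjugates of these small loops generate the fundamental group of $\Omega$, because $\C\times D$ is simply connected. Thus $u$ is single-valued. The remaining isolated points of $S$ are removable by Hartogs' theorem, so $v,p,\nu$ are holomorphic on $\C\times D$. Lemma 2(a) at infinity, with $\psi=0$, shows that $v$ and $p$ are polynomials in $x$. Therefore {\it $u$ is rational in $x$}.

\paragraph{Rational solutions.} By Lemma 1, the poles and their principal parts do not depend on $t$. After shrinking $D$,
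\[
u=P(x,t)+R(x),\qquad v=P_t\not\equiv0,
\]
where $P$ is a polynomial of degree $n$ in $x$ and $R$ is the sum of the principal parts.

If $n=0$, letting $x\to\infty$ in \eqref{CH} gives $P_t=0$, which is excluded. If $n\ge1$, then $f(u)_{xx}$ has exact order $(m+1)n-2$ at infinity, while $u_t+ku_{xxxx}=O(x^n)$. Hence $mn\le2$, which excludes $m\ge3$. Also, $v$ has at least a double zero at each pole of $u$, so the number of poles is at most $n/2\le1/m$. Three cases remain.

\begin{itemize}
\item $m=2$. There is no pole, and $u=Bx+C$ with $B\neq0$. Equation \eqref{CH} reads $B'=2B^3$, $C'=2B^2C$, which gives \eqref{F6}.
\item $m=1$, no pole. Then $u=Ax^2+Bx+C$, and \eqref{CH} reads
\begin{equation}\label{ABC}
A'=6A^2,\qquad B'=6AB,\qquad C'=B^2+2AC .
\end{equation}
This gives \eqref{F2} if $A=0$ and \eqref{F3} otherwise.
\item $m=1$, one pole $x_0$. By \eqref{Laur}, $u=A(t)(x-x_0)^2+12k(x-x_0)^{-2}$. Then $\mu=-10kA-\frac12A^2(x-x_0)^4$, so $A'=6A^2$. This gives \eqref{F4}.
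\end{itemize}

\subsection{Stationary solutions}

If $v\equiv0$, then $ku_{xx}=f(u)+ax+b$. For $m=1$ this is \eqref{F1}, and for $m=2$, $a=0$ it is \eqref{F5}.

In the remaining cases, Lemma 1 excludes poles (for $m=2$, because $\mu_x=a\neq0$). So $u$ is holomorphic on the covering. By Lemma 2(b) it has Puiseux expansions along $S$, and by Lemma 1 these are Taylor series. As above, $S$ is removable. Lemma 2(b) at infinity then makes $u$ a polynomial in $x$. Comparing degrees shows that $u$ is constant and $a=0$. This completes the proof of Theorem 1.\qed

\section{Non-classical method}

We consider analytic vector fields $\xi\partial_x+\tau\partial_t+\eta\partial_u$, defined locally. Such a field is a non-classical symmetry if \eqref{CH} is compatible with $\xi u_x+\tau u_t=\eta$. The common solutions are its {\it invariant solutions}. We normalize to $\tau=1$, or to $\tau=0$, $\xi=1$.

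When $\tau=0$ the reduced ODE has first order, and a change of ansatz can always turn it into $A'=0$. We therefore formulate the PP in terms of the solutions. By Theorem 1, an admissible solution can branch only along a line $t=t_0$. This happens in \eqref{F3} with $c\ne0$ and in \eqref{F6}. We call a symmetry {\it of Painlev\'e type} if all its invariant solutions continue to admissible solutions and $t_0$ is the same for all those that branch. The first classification below does not use this notion.

\subsection{Symmetries with $\tau=0$}

Put $X=\partial_x+\eta\partial_u$. When $u_x=\eta$, equation \eqref{CH} becomes $u_t=\theta$, where $\theta=-X^2\mu$ and $\mu=kX\eta-f(u)$. The determining equation is the compatibility condition
\begin{equation}\label{det}
\eta_t-\theta_x+\theta\eta_u-\eta\theta_u=0 .
\end{equation}

\begin{theorem}
The solutions of \eqref{det} that are rational in $u$, with arbitrary locally analytic coefficients in $(x,t)$, are the following:

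{\rm(i)} $\eta=0$;

{\rm(ii)} for even $m$, the polynomials $\eta(u)$ such that $k\eta\eta'-f$ is constant; for $m=2$ these are $\eta=\pm(u^2+3\beta)/\sqrt{6k}$;

{\rm(iii)} the entries of this table, in which $y=x-x_0$ and $A=A(t)$:
\[
\renewcommand{\arraystretch}{2}
\begin{array}{c|c|c|c}
m&\eta&u&\text{reduced equation}\\ \hline
1&a&ax+A&A'=a^2\\
1&-\dfrac{y}{3(t-t_0)}&-\dfrac{y^2}{6(t-t_0)}+A&A'=-\dfrac{A}{3(t-t_0)}\\
1&\dfrac{2u}{y}&Ay^2&A'=6A^2\\
1&\dfrac{2u}{y}-\dfrac{48k}{y^3}&Ay^2+\dfrac{12k}{y^2}&A'=6A^2\\
2&\dfrac{1}{2\sqrt{t_0-t}}&\dfrac{x}{2\sqrt{t_0-t}}+A&A'=\dfrac{A}{2(t_0-t)}\\
2&\dfrac{u}{y}&Ay&A'=2A^3
\end{array}
\]
\end{theorem}

\begin{proof}
In (i) and (ii) we have $\theta=0$, so \eqref{det} holds. The last two columns of the table verify (iii). For the converse, we shrink the domain of $(x,t)$ whenever necessary.

Suppose that $\eta$ has a pole $u=r(x,t)$. With $w=u-r$, write $\eta=hw^{1-q}+\cdots$, where $h\neq0$ and $q\ge2$. Then
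\[
\theta=\theta_0w^{1-4q}+\cdots,\qquad \theta_0=-kh^4(1-q)(1-2q)(1-3q)\ne0 .
\]
The leading term of $\theta\eta_u-\eta\theta_u$ is $3qh\theta_0w^{1-5q}$. It cannot be cancelled by $\eta_t-\theta_x=O(w^{-4q})$. Hence $\eta=\sum_{j=0}^na_j(x,t)u^j$ is a polynomial in $u$.

Let $n\ge2$. Then $X$ raises the degree of every non-constant polynomial in $u$ by exactly $n-1$. If $\mu$ depended on $u$, then $\theta$ would have degree $l\ge2n-1>n$. The expression $\theta\eta_u-\eta\theta_u$ would have exact degree $l+n-1$, whereas $\eta_t-\theta_x$ has degree at most $l$. This contradicts \eqref{det}, so
\[
k(\eta_x+\eta\eta_u)=f(u)+\mu(x,t).
\]
The leading terms give $m=2n-2$ and show that $a_n$ is constant. For $j=n-1,\dots,0$, the coefficient of $u^{n-1+j}$ expresses $k(n+j)a_na_j$ through constants, the $a_i$ with $i>j$, and their $x$-derivatives. By induction all the $a_j$ are constant. This is case (ii).

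The case $n\le1$ is solved in the appendix, and gives (i) and (iii).
\end{proof}

For symmetries of Painlev\'e type, no assumption on the dependence of $\eta$ on $u$ is needed. We use the known local correspondence \cite{ZL,KP}: the invariant solutions of a symmetry with $\tau=0$ form a family $u(x,t;\lambda)$ with $u_\lambda\ne0$, and every such family of solutions comes from a unique symmetry. Its $\eta$ is found by eliminating $\lambda$ between $u$ and $u_x$.

\begin{theorem}
Up to restriction of their domain, the symmetries of Painlev\'e type with $\tau=0$ are exactly those given by the following analytic one-parameter families:
\begin{itemize}
\item for $m=1$, any family inside \eqref{F1}, \eqref{F2} or \eqref{F4}, and any family inside \eqref{F3} along which $c=0$ or $t_0$ is constant;
\item for $m=2$, any family inside \eqref{F5}, and the family \eqref{F6} with $t_0$ fixed;
\item for $m\ge3$, the constants.
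\end{itemize}
\end{theorem}

\begin{proof}
These families satisfy the definition. Conversely, by Theorem 1, one of the listed families contains $u(\cdot,\cdot;\lambda)$ for an uncountable set of values of $\lambda$. This set contains one of its accumulation points, say $\lambda_0$.

The constants in each of \eqref{F1}--\eqref{F6} can be read off from finitely many derivatives of $u$ at one point. This defines them as analytic functions of $\lambda$ near $\lambda_0$. By the identity theorem, all members near $\lambda_0$ lie in that same family. Requiring the branch line to be fixed gives the stated restrictions on \eqref{F3} and \eqref{F6}.
\end{proof}

\subsection{Symmetries with $\tau\neq0$}

\begin{theorem}
A symmetry with $\tau=1$ is of Painlev\'e type if and only if $m=1$ and $\xi=\eta=0$.
\end{theorem}

\begin{proof}
The invariant solutions satisfy the compatible system
\[
u_t=\eta-\xi u_x,\qquad ku_{xxxx}=f(u)_{xx}+\xi u_x-\eta .
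\]
By the Frobenius theorem, their data $(u,u_x,u_{xx},u_{xxx})$ at a given point fill an open subset of $\C^4$.

The time-dependent families of Theorem 1 have at most three parameters, so their data form a null set. For a symmetry of Painlev\'e type, almost all data therefore give stationary solutions. For these, $\eta-\xi u_x=0$ at the given point. It follows that $\xi=\eta=0$.

The invariant solutions of $\partial_t$ are all the solutions of $ku_{xx}=f(u)+ax+b$. By Theorem 1, all of them are admissible exactly when $m=1$.
\end{proof}

\section{Comparison of the non-classical method and the SMM}

\subsection{The equation with $m=1$}

The SMM calculation in \cite{EG98} gives $\partial_t$ and the third row of the table. Both are of Painlev\'e type. So are the first, second and fourth rows, and by Theorem 2 no other non-zero rational $\eta$ has been missed.

The fourth row is in fact within reach of the SMM. For the characteristic truncation $u-y^2\phi_t/(6\phi)$, with $\phi=\phi(t)$, the coefficient of $\phi^{-1}$ gives $(y^2u)_{xx}=y^2\phi_{tt}/\phi_t$. Only a particular solution of this linear equation is kept in \cite{EG98}. Adding the homogeneous solution $12k/y^2$ produces \eqref{F4}.

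\subsection{The equation with $m=2$}

For $\beta=0$, the SMM gives $\partial_t$ and $\eta=-u^2/\sqrt{6k}$ \cite{EG98}. The conjecture fails in both directions.

First, $\partial_t$ is selected by the SMM but is not of Painlev\'e type, contrary to the appendix of \cite{EG98}. Its reduced equation integrates to $ku''=u^3/3+ax+b$. The compatibility condition $\mu_x=0$ of Lemma 1 fails when $a\ne0$, and by Theorem 1 no solution with $a\ne0$ is admissible.

Second, $\eta=1/(2\sqrt{t_0-t})$ is of Painlev\'e type and has a linear reduced equation, but it is not selected. Its invariant solutions depend on time, whereas the truncated solutions for $m=2$ are stationary. By Theorems 3 and 4, it is the only symmetry of Painlev\'e type for this equation with time-dependent invariant solutions.

\section*{Conclusions}

\begin{itemize}
\item For every polynomial nonlinearity, the admissible solutions of the Cahn--Hilliard equation are those of Theorem 1. For the two equations of \cite{EG98}, any other solution has infinitely many branches or has non-polar singularities that are not confined to an analytic curve.
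\item Theorems 3 and 4 give all symmetries of Painlev\'e type. Theorem 2 gives all symmetries with $\tau=0$ and $\eta$ rational in $u$, whether of Painlev\'e type or not.
\item We have not listed the symmetries with non-rational $\eta$ and non-admissible invariant solutions. By \cite{ZL,KP}, listing all of them amounts to finding the general local solution of \eqref{CH}.
\end{itemize}

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection*{1.) Proof of Lemma 2}

Fix a closed disc $|t-t_*|\le2\epsilon$ in $D$. For $0\le s\le1$, let $K_s$ be the compact part of the covering that lies over
\[
(2-s)\rho\le|\phi|\le(1+s)R,\qquad |t-t_*|\le(1+s)\epsilon .
\]
If $B=\{0<|\phi|<r\}$, fix $R=r_*<r/2$ and let $\rho\le r_*/2$ tend to zero. If $B=\{|\phi|>r\}$, fix $\rho=r_*/2>r$ and let $R\ge r_*$ tend to infinity. Put $\Lambda=\max(1,R,1/\rho)$. Below, $C$ denotes constants independent of $\Lambda$, $s$ and $s'$.

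\medskip
(a) Let $M(s)=\max(1,\max_{K_s}|v|)$. Take $s<s'$, and put $\delta=s'-s$ and $s''=(s+s')/2$. In the coordinates $(\phi,t)$, the two original derivatives are $\partial_\phi$ and $\partial_t-\psi'\partial_\phi$. Cauchy's estimates on discs of radii $\delta\rho/2$ and $\delta\epsilon/2$ give, on $K_{s''}$,
\[
|v_t|\le C\Lambda\delta^{-1}M(s'),\qquad |v_{xx}|\le C\Lambda^2\delta^{-2}M(s').
\]
The functions $\nu$ and $\nu_x$ are bounded above the fixed circle $|\phi|=r_*$. Integrate $\nu_{xx}=-v_t$ twice from this circle, along radial segments of length at most $2R$. This gives $|\nu|\le C\Lambda^3\delta^{-1}M(s')$ on $K_{s''}$. By \eqref{key},
\begin{equation}\label{pb}
|p|\le C\Lambda^3\delta^{-2}M(s')\quad\text{on }K_{s''}.
\end{equation}
Another Cauchy estimate gives $|p_t|\le C\Lambda^4\delta^{-3}M(s')$ on $K_s$. The last identity in \eqref{key} now yields
\begin{equation}\label{it}
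M(s)^3\le C\Lambda^4(s'-s)^{-3}M(s')^2 .
\end{equation}
With $s_j=1-2^{-j-1}$, this reads
\[
\log M(s_j)\le\tfrac13\log\big(C\Lambda^48^{j+2}\big)+\tfrac23\log M(s_{j+1}).
\]
We iterate this inequality. The remainder $(2/3)^j\log M(s_j)$ tends to zero, because $M(s_j)\le M(1)<\infty$. Since $\sum_{j\ge0}\frac13(2/3)^j=1$, we obtain $M(1/2)\le C\Lambda^4$. Then \eqref{pb} gives $|p|\le C\Lambda^7$ on $K_0$. This proves (a).

\medskip
(b) Define $M(s)$ with $u$ in place of $v$. We have $f(u)=ku_{xx}-ax-b$, and $|u|^2\le C(1+|f(u)|)$. Hence $M(s)^2\le C\Lambda^2\delta^{-2}M(s')$. Multiplying by $M(s)\le M(s')$ gives \eqref{it}, and the same iteration applies.\qed

\subsection*{2.) Symmetries with $\eta$ linear in $u$}

If $\eta$ has degree at most one in $u$, the solutions of $u_x=\eta$ are $u=A(t)U+V$, with analytic $U(x,t)\ne0$ and $V(x,t)$. We may multiply $U$ by a function of $t$, and add to $V$ a function of $t$ times $U$.

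Equation \eqref{det} says that this ansatz reduces \eqref{CH} to an ODE for $A$. That ODE must have the form $A'=\sum_{j=0}^{m+1}g_j(t)A^j$. Comparing powers of $A$, and using $f^{(m)}(V)=m!\,V$, we find in particular
\begin{align}
(U^mU_x)_x&=g_{m+1}U,\label{a1}\\
(U^mV)_{xx}&=g_mU\qquad(m\ge2),\label{a2}\\
\big(f'(V)U-kU_{xx}\big)_{xx}&=U_t+g_1U,\label{a3}\\
\big(f(V)-kV_{xx}\big)_{xx}&=V_t+g_0U.\label{a4}
\end{align}
Equation \eqref{a1} has the first integral
\[
(U^mU_x)^2=H(U,t),\qquad H=\frac{2g_{m+1}}{m+2}U^{m+2}+E(t).
\]

We shall use one observation twice. Suppose $U$ and $V$ are Puiseux series in $\phi=x-\psi(t)$, and $U$ has leading exponent $\sigma\in(0,1)$. The right-hand side of \eqref{a3} is $O(\phi^{\sigma-1})$, so $f'(V)U-kU_{xx}$ is bounded. Thus
\begin{equation}\label{obs}
f'(V)=k\sigma(\sigma-1)\phi^{-2}+\cdots,\quad\text{and $V$ has leading exponent $-2/m$.}
\end{equation}

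\paragraph{$\bullet$ $E\not\equiv0$.} Shrink the domain so that $E$ and $H$ do not vanish, and use $(U,t)$ as coordinates. Then $\partial x/\partial U=U^m/\sqrt H$. For $t$ in a small disc, continue $x(U,t)$ along a simple path to $U=0$ that avoids the zeros of $H$. Put $\psi(t)=x(0,t)$. Then $U$ is a Puiseux series in $\phi$ with leading exponent $\sigma=1/(m+1)$.

The function $V$ is obtained by two quadratures from \eqref{a2} if $m\ge2$, and from \eqref{a3} if $m=1$. So it continues along the same path and is also a Puiseux series. Equations \eqref{a1}--\eqref{a4} persist under the continuation.

For $m\ge2$, \eqref{a2} gives $U^mV=\gamma(t)+O(\phi)$. Hence $V$ is bounded or has leading exponent $-m/(m+1)$. By \eqref{obs} we would need $m^2=2m+2$, which has no integer solution.

For $m=1$, \eqref{obs} gives $V=-\frac k4\phi^{-2}+\cdots$, and so $f(V)-kV_{xx}=\frac{49}{32}k^2\phi^{-4}+\cdots$. The left-hand side of \eqref{a4} then has exact order $\phi^{-6}$, while the right-hand side is $O(\phi^{-3})$. This case is therefore impossible.

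\paragraph{$\bullet$ $E\equiv0$, $g_{m+1}\equiv0$.} We may take $U=1$. By \eqref{a2} or \eqref{a3}, $V$ is a polynomial in $x$. The invariant solutions are then polynomials in $x$, and $\eta=V_x$ is the $x$-derivative of any one of them. By Theorem 1 they are constants or belong to \eqref{F2}, \eqref{F3} or \eqref{F6}. This gives $\eta=0$ and the first, second and fifth rows of the table.

\paragraph{$\bullet$ $E\equiv0$, $g_{m+1}\not\equiv0$.} We may take $U=\phi^{2/m}$, with $\phi=x-\psi(t)$. For $m\ge2$, \eqref{a2} gives $V=c_1(t)\phi^{-1}+c_2(t)\phi^{-2}$, up to a multiple of $U$. For $m\ge3$ this contradicts \eqref{obs}.

Let $m=2$. If $V\neq0$, then \eqref{Laur} fixes the coefficient $A$ of $\phi$. This is impossible, because the initial value of $A$ is arbitrary. So $V=0$, and \eqref{a3} gives $\psi'=0$. This is the sixth row.

Let $m=1$. Up to a multiple of $U$, \eqref{a3} gives $V=B\phi+C+c_1\phi^{-1}+c_2\phi^{-2}$, with coefficients depending on $t$. If there is a pole, Lemma 1 gives $\psi'=0$ and $V=12k\phi^{-2}$, which is the fourth row. Otherwise, the coefficients of $\phi$ and $1$ in \eqref{CH} give
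\[
B'-2A\psi'=6AB,\qquad C'-B\psi'=B^2+2AC .
\]
These hold identically in $A$. Hence $\psi'=-3B$, $C=0$ and $3B^2=B^2$, so $B=\psi'=0$. This is the third row, and the proof of Theorem 2 is complete.\qed

\end{document}
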